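# Online Assortment Optimization with Consecutive Stays and Flexible Dates: A Doubly Logarithmic Approximation Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online assortment optimization with consecutive stays when customers choose their dates as well as their product. Request types are random, products have multiple copies, and the benchmark is the optimal online policy. Constant-factor policies are known when every customer has fixed dates. With flexible dates, the best known ratio was $O(\log L/\log\log L)$, where $L$ is the longest stay.

We show that the approximation threshold is doubly logarithmic. Under multinomial logit (MNL) choice, which includes accept-or-reject control, we give a policy with ratio $O(\log\log L\cdot\log\log\log L)$. Its running time is $L^{O(\log\log L)}$ times a polynomial, and a polynomial-time version loses one more factor of $\log\log L$. Conversely, approximating the optimal online value within any constant is NP-hard. No quasi-polynomial-time policy has ratio $o(\log\log L/\log\log\log L)$ unless NP has randomized quasi-polynomial-time algorithms. Both lower bounds hold for a single room with Bernoulli arrivals. The upper bounds extend to pooled capacities, and to Markov chain choice when at most polylogarithmically many of a customer's options overlap on any one product.

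## 1. Introduction

Many customers who book in advance have not yet settled on dates. A hotel guest may compare several weekends, and a computing job may run in any of several windows. Whichever alternative is bought, it occupies consecutive service slots on one physical unit. The platform must therefore decide which combinations of products and dates to show.

The constant-factor policies of Hu and Wu (2026) and Zhang, Li, and Huh (2026) assume that each customer names one interval and chooses only among products. Their benchmark is the optimal online policy. Against a clairvoyant benchmark, a loss of $\Omega(\log L/\log\log L)$ is unavoidable (Im and Wang 2011).

Fixed dates are central to those policies. A given interval lies in at most one maximal free interval of a copy. Each copy thus makes at most one proposal to a customer, and different copies can be kept independent. With flexible dates, many free intervals of one copy compete for the same customer. They were created by the same earlier sales, so their availability is correlated.

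We determine the cost of this correlation up to lower-order factors. A constant guarantee is no longer possible, but the necessary loss is exponentially smaller than the loss against a clairvoyant. Throughout, a policy has *ratio* $\alpha\ge1$ if it earns at least a $1/\alpha$ fraction of the optimal online revenue.

### 1.1. Literature Review

Four lines of work are relevant.

(i) **Choice-Based Revenue Management.** Ma et al. (2020) obtain ratio $1+L$ on general networks in which each sale uses at most $L$ resources. Ma, Simchi-Levi, and Zhao (2021) analyze assortment calendars that are fixed in advance, and our policies have this form. The Markov chain choice model is due to Blanchet, Gallego, and Goyal (2016). We use it through a path identity of Zhang et al. (2026).

(ii) **Interval Scheduling and Advance Booking.** Zhu et al. (2023) and Rusmevichientong et al. (2023) study stays that must be served by a single unit. For fixed dates and Bernoulli arrivals, Hu and Wu (2026) earn a $1-1/\mathrm e$ fraction of the online optimum under accept-or-reject control and $0.271$ under MNL. They obtain smaller constants for random types and prove that exceeding $0.95$ is NP-hard. Zhang et al. (2026) raise the MNL fraction to $1/2$ and obtain $(1-1/\mathrm e)/2$ under Markov chain choice, for arbitrary capacities.

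The closest work on flexible dates is Chawla, Miller, and Teng (2019), whose buyers have values for arbitrary collections of intervals. They prove an optimal prophet inequality with ratio $O(\log L/\log\log L)$. Hu and Wu observe that their accept-or-reject model is a special case of this one. We know of no better ratio for the full model against the online benchmark. Its deterministic version has a 2-approximation (Bar-Noy et al. 2001).

**Table 1.** Approximation ratios with flexible dates.

| | Previous work | This paper |
|---|---|---|
| Polynomial time | $O(\log L/\log\log L)$ | $O((\log\log L)^2\log\log\log L)$ |
| Quasi-polynomial time | $O(\log L/\log\log L)$ | $O(\log\log L\cdot\log\log\log L)$ |
| NP-hardness | $20/19-\varepsilon$ | Every constant |
| Quasi-polynomial hardness | $20/19-\varepsilon$ | $\Omega(\log\log L/\log\log\log L)$ |

*Notes.* The previous upper bound is for accept-or-reject control. Ours also cover MNL choice.

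(iii) **Online Approximation and Rounding.** Guarantees against the online optimum, called philosopher inequalities, were developed for matching by Papadimitriou et al. (2024) and Braverman et al. (2025). We borrow several ideas from elsewhere:

- Deriving a nonadaptive solution from a random run of an optimal policy is standard in stochastic probing (Gupta, Nagarajan, and Singla 2017).
- Our top-down rounding follows Garg, Konjevod, and Ravi (2000) and its extensions to packing constraints (Guo et al. 2019; Bamas, Li, and Rohwedder 2025). Applied directly, those analyses would lose at least a logarithmic factor here.
- Restricting separators to a coarse grid resembles the portals of Arora (1998).
- Section 3 combines contention resolution (Chekuri, Vondrák, and Zenklusen 2014) with layering in the spirit of Chawla et al. (2019).

(iv) **Hardness of Approximation.** Our basic gadget is a version of the coverage construction of Feige (1998), with the shifts used for welfare maximization by Khot et al. (2008). Amplifying a gap through a critical branching process is the idea behind the group Steiner hardness of Halperin and Krauthgamer (2003). We show how to enforce such a recursion using only interval containment and arrival order.

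### 1.2. Main Results and Contributions

- **A doubly logarithmic guarantee.** Theorem 1 improves the known ratio exponentially. The starting point is that sales opportunities used with probability about $1/\log L$ can be served by a simple policy. By duality, the rest of the algorithm may discard any opportunity with that probability. Exponential tail bounds then need thresholds of only $O(\log\log L)$, whatever the size of the instance.

- **A relaxation that controls correlation within a copy.** We extract a nested static structure from runs of the optimal policy and search for it with a linear program over recursive splits of slots and periods. The resulting policies are static. They also apply to choice-based revenue management on a line with arbitrary leg capacities (Corollary 1).

- **Sharpness.** Theorem 2 applies to all efficient policies. For quasi-polynomial time, it matches Theorem 1 within a factor $O((\log\log\log L)^2)$.

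The polynomial-time bound retains an additional factor of $\log\log L$, and our constants are large. With fixed dates, the earlier constant guarantees remain stronger where they apply.

## 2. Model and Benchmark

### 2.1. Multi-Capacity System and Flexible Dates

**Products and copies.** There are $T$ booking periods and $N$ ordered service slots. Product $i$ has $C_i\le T$ interchangeable copies, all initially free.

**Arrivals and options.** Each customer type $j$ belongs to one period and has probability $p_j>0$. At most one type arrives in each period, independently across periods. Type $j$ has its own finite set $O_j$ of *options*. An option $o$ specifies a product, an interval of slots, and a revenue $r_o\ge0$. Arrivals are *Bernoulli* if each period has a single type.

**Sequence of events.** The platform observes the type and offers a set of its options. Each offered option must have a copy that is free throughout its interval. A purchase is assigned irrevocably to such a copy.

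The model of Zhang et al. (2026) is the Bernoulli case in which a type has one option per product, all with the same interval. Let $L$ be the larger of 16 and the longest option, and let $n\ge N+T$ be the input size. The data are rational, and $\log$ has base two.

### 2.2. Markov Chain and MNL Choice

Let $\phi_o(S)$ be the probability of buying $o$ from $S\subseteq O_j$. Under Markov chain choice, the customer follows a chain on $O_j\cup\{0\}$ that is absorbed at $0$ almost surely. She stops at the first state in $S\cup\{0\}$.

Write $a_o=\phi_o(\{o\})$, and never offer options with $a_o=0$. Let $h_{ko}$ be the probability that the chain started at $k$ visits $o$, with $h_{oo}=1$. Conditioning on the first offered state gives the path decomposition of Zhang et al. (2026):

$$
\sum_{k\in S}h_{ko}\phi_k(S)\le a_o,\qquad\text{with equality if }o\in S. \tag{1}
$$

**MNL special case.** Here $\phi_o(S)=u_o/(u_0+\sum_{k\in S}u_k)$, with $u_o>0$ and $u_0\ge0$. Direct substitution verifies (1) with $h_{ko}=a_o$ for $k\ne o$. When $u_0=0$, singleton offers let the platform select the option, which is accept-or-reject control.

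Under general Markov chain choice, let $\omega$ be the largest number of options of one type that use the same slot of the same product. Under MNL, **we set $\omega=1$ regardless of overlaps**.

### 2.3. Online Policies, Performance Benchmark, and Main Results

Let $V^{\rm on}$ be the largest expected revenue of a nonanticipative policy. A *static* policy draws in advance a list of options for each type, with a designated copy for each option. It then offers the listed options whose designated copies are still free. Running times of randomized procedures are in expectation.

**Theorem 1 (Approximation guarantees).** *Under MNL or Markov chain choice, there are static policies with the following guarantees:*

*(i) ratio $O(\log(\omega\log L)\cdot\log\log\log L)$, in time $L^{O(\log\log L)}\operatorname{poly}(n)$;*

*(ii) ratio $O(\log(\omega\log L)\cdot\log\log L\cdot\log\log\log L)$, in time $\operatorname{poly}(n)$.*

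In the *pooled* model, each product has an integer capacity in each slot. Sales must respect these capacities but are not assigned to copies.

**Corollary 1 (Pooled capacities).** *The ratios and running times of Theorem 1 also hold in the pooled model.*

**Theorem 2 (Hardness).** *Consider one product with one copy, Bernoulli arrivals, and MNL choice with $u_o=1$. Fix either $u_0=0$ or $u_0=1$. Suppose that each customer's options are pairwise disjoint and have equal lengths and revenues.*

*(i) Approximating $V^{\rm on}$ within any constant factor is NP-hard. No polynomial-time policy has a constant ratio unless $\mathrm{NP}\subseteq\mathrm{BPP}$.*

*(ii) For some $c>0$, no quasi-polynomial-time policy has ratio $c\log\log L/\log\log\log L$ for all large $L$, unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{\operatorname{polylog}n})$.*

Sections 3–5 prove Theorem 1, and Section 6 proves Theorem 2. Proofs not given in the text appear in the Electronic Companion.

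## 3. Revenue Extraction from Static Plans

A *booking* $e$ is an option $o(e)$ together with a copy of its product. It has a period $t_e$, a revenue $r_e$, and an interval $I_e$ on that copy. From now on, slots on different copies are distinct. "Earlier" always means in a strictly earlier period.

A *plan* is a nonnegative vector $y$ indexed by bookings. It *uses* $e$ if $y_e>0$, and it *covers* the slots of the bookings it uses. The *mass* of a set $B$ is $y(B)=\sum_{e\in B}y_e$. For a slot $x$, and a booking $e$ of type $j$ and option $o$, define the load and the congestion

$$
\operatorname{load}_x(y)=\sum_{e':\,x\in I_{e'}}y_{e'},\qquad
\operatorname{cong}_e(y)=\frac1{p_ja_o}\sum_{e'\text{ of type }j}h_{o(e'),o}\,y_{e'}.
$$

Let $\mathcal Q$ be the set of plans in which every congestion is at most one and each type $j$ has mass at most $p_j$. Let $\mathcal F$ consist of the plans in $\mathcal Q$ with all loads at most one. Both are downward-closed polytopes. By (1), the sale probabilities of any offering and assignment rule lie in $\mathcal Q$.

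The *calendar* of a plan $y$ is the following static policy. Independently for each option $o$ of each type $j$, list at most one booking of $o$, choosing $e$ with probability $y_e/(p_ja_o)$.

**Lemma 1 (Calendars).** *Suppose $\operatorname{cong}_e(y)\le1/2$ for every used $e$. Then $y/2\in\mathcal Q$. If also, for every used $e$, the earlier bookings that meet $I_e$ have mass at most $1/2$, then the calendar of $y$ earns at least $r\cdot y/4$.*

**Lemma 2 (Superposition).** *Let $y^1,\dots,y^m$ be independent random plans, and put $\bar y=\sum_i\mathbb E y^i$. Suppose that*

*(a) $\operatorname{cong}_e(y^i)\le1$ whenever $y^i$ uses $e$;*

*(b) $\operatorname{cong}_e(\bar y)\le1$ whenever $\bar y$ uses $e$;*

*(c) $\sum_i\mathbb P(y^i\text{ covers }x)\le1/4$ for every slot $x$.*

*Then bookings can be deleted efficiently so that the plans cover disjoint sets of slots, their sum $y$ has congestion at most 8 at every used booking, and $\mathbb Ey\ge\bar y/2$.*

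Both of our relaxations are converted into policies by the next result.

**Proposition 1 (Revenue extraction).** *Let $\theta,\Lambda>0$, and let the bookings used by $y$ be partitioned into classes. Suppose that*

*(i) every slot has load at most $\Lambda$ and is covered by at most $\Lambda/\theta$ classes;*

*(ii) every used $e$ has congestion at most $\Lambda$, of which at most $\theta$ comes from its own class;*

*(iii) for every used $e$, the earlier bookings of its class contained in $I_e$ either share a slot or have mass at most $\theta$.*

*Then a static policy earning at least $r\cdot y/(2560\Lambda)$ can be sampled in polynomial time.*

## 4. Sales-Based Relaxations

We first restrict attention to a range of lengths. We then give one relaxation for rarely used opportunities and another for the remainder.

### 4.1. Blocks, Centers, and Groups

Fix an integer $H\ge4$. Choose $\ell$ uniformly from the numbers $1,2^{H-1},2^{2(H-1)},\dots$ that do not exceed $L$. Choose an offset uniformly from $\{0,2^{H-1}\ell\}$. Cut every copy at the slots congruent to the offset modulo $2^H\ell$.

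The runs strictly between cuts are *blocks*. Label the slots of each block $1,\dots,2^H\ell-1$, padding the end blocks with unused slots. Retain the bookings that lie in a block and have length in $[\ell,2^{H-1}\ell)$. An interval of such a length avoids the cuts for at least one offset.

Let $V'$ be the expected revenue that an optimal policy earns from retained bookings. Averaging over our two choices gives

$$
\mathbb E V'\ge\frac{V^{\rm on}}{2\,(1+\log L/(H-1))}. \tag{2}
$$

We now fix these choices. All plans in Sections 4 and 5 use only retained bookings.

A *mark* is a slot whose label is a multiple of $\ell$. The *range* of a mark $x$ is $(x-\sigma,x+\sigma)$, where $\sigma$ is the largest power of two dividing $x$. An interval containing a mark has a unique mark with largest $\sigma$, its *center*, and it lies in the range of its center. Write $x_e$ for the center of $I_e$.

A *group* consists of all bookings with a given type, block, and center $x$. Its *anchors* are $x-\sigma$, $x$, and $x+\sigma$. Its *spokes* are the closed intervals joining $x$ to the marks whose ranges contain $x$. A booking has the anchors and spokes of its group.

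**Lemma 3 (Block geometry).**

*(i) Each slot lies in at most $H$ ranges, so each group has at most $H$ spokes.*

*(ii) If every anchor of every used booking has load at most $\theta$, then every slot has load at most $3\theta$.*

*Proof.* There are $H$ values of $\sigma$, and ranges with the same $\sigma$ are disjoint. This proves (i).

Among the used bookings containing a given slot, take one, $e$, with smallest $\sigma$. Any other has its center at $x_e$ or outside the range of $x_e$. It therefore contains an anchor of $e$, which proves (ii). ∎

### 4.2. The Thin Relaxation and Group Weights

Write $y|_g$ for the restriction of $y$ to group $g$. The *thin relaxation* is

$$
U=\max\{r\cdot y:\ y\in\mathcal F,\ \ H\,y|_g\in\mathcal Q\text{ for every group }g\}. \tag{3}
$$

**Proposition 2 (Group weights).** *A static policy earning $U/2560$ can be sampled in polynomial time. One can also compute reduced revenues $0\le\bar r\le r$ and weights $\pi_g=\max_{y\in\mathcal Q}\bar r\cdot y|_g$ such that*

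$$
\sum_g\pi_g\le HU,\qquad r\cdot y\le U+\bar r\cdot y\quad\text{for all }y\in\mathcal F. \tag{4}
$$

*Proof.* Apply Proposition 1 to an optimal solution of (3), with one class for each block and center, $\Lambda=1$, and $\theta=1/H$.

Next write $\mathcal F=\{y\ge0:Ay\le b\}$ with $A,b\ge0$. Let $\nu\ge0$ be optimal multipliers for these constraints in (3), and put $\bar r=(r-A^{\mathsf T}\nu)^+$. The remaining constraints separate across groups and are downward closed. Strong duality therefore gives $U=\nu\cdot b+\sum_g\pi_g/H$. Finally, $r\cdot y\le\nu\cdot b+\bar r\cdot y$ on $\mathcal F$. ∎

**Deletion principle.** Suppose that the restriction of a random plan to each group always lies in $\mathcal Q$. If each group is deleted with probability at most $1/H$, the expected loss of reduced revenue is at most $\sum_g\pi_g/H\le U$. The deletions may depend on the plan in any way.

### 4.3. Tame Plans and the Benchmark

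Set $\Delta_0=2\lceil1+2\ln H\rceil$.

**Definition 1 (Tame plan).** A plan is *tame* if there are families $\mathcal J_1,\dots,\mathcal J_T$, each consisting of disjoint intervals within blocks, such that

- each member of $\mathcal J_{t+1}$ lies in a member of $\mathcal J_t$;
- each used booking of period $t$ lies in a member of $\mathcal J_t$;
- for each $J\in\mathcal J_t$, the bookings with $t_e\le t$ and $x_e\in J$ have mass at most $\Delta_0$.

The families come from the maximal free intervals in runs of the optimal policy. An interval is unlikely to remain free after much demand has been offered inside it.

**Proposition 3 (Static witness).** *There is a random tame plan $Y^*\in\mathcal F$ with $\mathbb E[\bar r\cdot Y^*]\ge(V'-2U)/1280$.*

The policy never computes $Y^*$. We use it only to bound the value of the next relaxation.

### 4.4. The Split Relaxation and Its Tractability

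**Regions.** A *frame* is a tuple $c_1<c_2\le c_3<c_4$. Its *inner* interval is $J^-=[c_2,c_3]$, and its *outer* interval is $J^+=(c_1,c_4)$. A *region* is a frame together with a set $E$ of bookings of one block, all with $x_e\in J^-$ and $I_e\subseteq J^+$. The root region of a block contains all its bookings and has frame $(0,1,2^H\ell-1,2^H\ell)$.

**Grids.** Put $K=6H$ and $G=3KH$. Let $\pi(E)$ be the total weight of the groups meeting $E$. Each region has two grids:

- The slot grid consists of the frame points and at most $G$ further points of the inner interval.
- The period grid consists of $0$, $T+1$, and at most $G$ further periods.

In each grid, we require that the groups meeting $E$ whose center (respectively, period) lies strictly between two given consecutive points have weight at most $\pi(E)/G$. A greedy scan finds such grids.

**Splits.** A *split* $\alpha$ of a region consists of a period-grid point $s$ and a new frame. In this frame, $c_1,c_2$ must be consecutive slot-grid points, and so must $c_3,c_4$. Its two children and its *base* are

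$$
\begin{aligned}
E_{\rm in}&=\{e\in E:\ t_e\ge s,\ x_e\in J_\alpha^-,\ I_e\subseteq J_\alpha^+\},\\
E_{\rm out}&=\{e\in E:\ t_e<s\}\cup\{e\in E:\ x_e\notin J_\alpha^+,\ I_e\cap J_\alpha^-=\varnothing\},\\
B_\alpha&=\{e\in E:\ t_e<s,\ x_e\in J_\alpha^+\}.
\end{aligned}
$$

The inner child takes the new frame, and the outer child keeps the old one. Let $B_\alpha(J)$ be the part of the base centered in $J$. The definitions give four properties:

- **(S1)** No group meets both children.
- **(S2)** The base consists exactly of the outer child's bookings centered in $J_\alpha^+$.
- **(S3)** If $e\in E_{\rm out}$, no earlier booking of $E_{\rm in}$ is centered in $I_e$.
- **(S4)** $J_\alpha^-$ lies in the inner interval of the region being split.

**Decompositions.** The *moves* of a region are *stop* and all of its splits. Expand these recursively from each root, allowing only stop after $K$ splits.

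A *decomposition* gives each region a probability distribution over its moves. It also gives each move $\alpha$ a plan $y^\alpha$ supported in that region. The plan of a region is the expected plan of its move.

For an interval $J$, define $\psi_J$ to be zero at a stop and the expectation over moves at a region. At a split, set

$$
\psi_J(\alpha)=
\begin{cases}
y^\alpha(B_\alpha(J))+\psi_J(\text{inner child}),&J\subseteq J_\alpha^-,\\
\psi_J(\text{outer child}),&\text{otherwise.}
\end{cases}
$$

At moves reached with positive probability, we require the following:

- **(D1)** $y^\alpha\in\mathcal F$. The plan of a stop has mass at most 4. The plan of a split is the sum of its children's plans.
- **(D2)** $y^\beta(B_\alpha)\le\Delta_0$ whenever $\beta$ equals or lies below the split $\alpha$.
- **(D3)** $\psi_J(\alpha)\le\Delta_0$ for every interval $J$ of the block.

The *split relaxation* maximizes $\bar r\cdot y$ subject to (D1)–(D3) and $y\in\mathcal Q$, where $y$ is the sum of the root plans. Let $W$ be its value.

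Let $\xi_\alpha$ be the probability of reaching $\alpha$. All constraints are linear in the variables $\xi_\alpha$ and $\xi_\alpha y^\alpha$. Each region has at most $(G+4)^3$ splits, so this is a linear program of size $H^{O(H)}\operatorname{poly}(n)$.

**Proposition 4 (Benchmark bound).** $W\ge V'/1280-2U$.

## 5. Online Policy and Performance Guarantees

### 5.1. Sampling and Trimming

Take an optimal decomposition and sample a move at each root. Whenever a split is sampled, continue independently in both children. Let $\hat y$ be the sum of the plans of the sampled stops. Then $\mathbb E[\bar r\cdot\hat y]=W$.

Let $f$ be a nonnegative linear function on plans. The *$f$-exposure* of a descending path is the sum of $f$ over the plans of the children that it does not enter, one for each split on the path. Define

$$
\rho_0=\lceil2\ln(4KH)\rceil,\qquad \Delta_1=4\rho_0^2\Delta_0,\qquad \Delta_2=\lceil4\Delta_1\ln(2H^2)\rceil,
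$$

$$
\rho=\lceil2\ln(2H(\omega+3))\rceil,\qquad\theta=8(\rho+2).
$$

We trim $\hat y$ in three steps.

**(R1)** For each sampled split $\alpha$, put $f(y)=y(B_\alpha)/\Delta_0$. Flag the sampled stops whose path from $\alpha$ has $f$-exposure above $\rho_0$. If the other sampled stops below $\alpha$ have total $f$-value above $4\rho_0^2$, flag them too. Carry out this test separately for every $\alpha$, and then delete all flagged stops.

**(R2)** For an interval $J$, let $Z'(J)$ be the mass after (R1) of the union of the sets $B_\alpha(J)$, over sampled splits with $J\subseteq J_\alpha^-$. Delete every group that has a spoke $J$ with $Z'(J)>\Delta_2$.

**(R3)** Delete $e$ if $\operatorname{cong}_e(\hat y)>\theta$ or if an anchor of $e$ has load above $\theta$ in $\hat y$.

**Proposition 5 (Trimmed plan).** *The resulting plan $y^\circ$ has the following properties:*

*(i) used bookings have congestion at most $\theta$, and all loads are at most $3\theta$;*

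*(ii) for every used $e$, the earlier bookings centered in $I_e$ have mass at most $\Delta:=4+2\Delta_1+4\Delta_2=O(\log^4H)$;*

*(iii) $\mathbb E[\bar r\cdot y^\circ]\ge W/2-3U$.*

### 5.2. Online Policy

For a used booking $e$, let $m(e)$ be the $y^\circ$-mass of earlier bookings contained in $I_e$. Place $e$ in class $0$ if $m(e)<1$, and in class $k\ge1$ if $2^{k-1}\le m(e)<2^k$. There are at most $\kappa=2+\lfloor\log\Delta\rfloor=O(\log\log H)$ classes.

**Algorithm 1 (Static policy for flexible dates).**

1. Draw $\ell$ and the offset. Solve (3), and compute $\bar r$ and $\pi$.
2. With probability $1/2$, use the policy of Proposition 2.
3. Otherwise, solve the split relaxation, sample $\hat y$, and trim it to $y^\circ$. Use the policy of Proposition 1 with the classes above, the parameter $\theta$, and $\Lambda=\kappa\theta$.

### 5.3. Approximation Guarantees

*Proof of Theorem 1.* We check that Proposition 1 applies in step 3. Conditions (i) and (ii) follow from Proposition 5(i), since $\kappa\ge3$. Condition (iii) is immediate in class $0$.

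Suppose $e$ is in class $k\ge1$. Two disjoint earlier bookings of class $k$ inside $I_e$ would force $m(e)\ge2^k$. Hence these bookings intersect pairwise. Being intervals, they share a slot, so condition (iii) holds.

Propositions 4 and 5 give $\mathbb E[r\cdot y^\circ]\ge V'/2560-4U$. Since $\Lambda\ge4$, the policy earns at least

$$
\frac12\cdot\frac U{2560}+\frac12\cdot\frac{V'/2560-4U}{2560\Lambda}\ \ge\ \frac{V'}{2\cdot2560^2\Lambda}.
$$

By (2), its ratio is

$$
O\big((1+\log L/H)\cdot\log(\omega H)\cdot\log\log H\big).
$$

Its running time is $H^{O(H)}\operatorname{poly}(n)$. Taking $H=\lceil\log L\rceil$ proves (i). Taking $H=\max\{4,\lceil\log L/\log\log L\rceil\}$ gives $H^{O(H)}=L^{O(1)}$ and proves (ii). ∎

## 6. Sharpness

Notation in this section is independent of Sections 3–5. We compose a coverage problem with itself $R$ times. Satisfiable formulas retain full coverage. For unsatisfiable formulas, each round changes the coverage bound $v$ to about $1-\exp(-v)$, which leaves $O(1/R)$ at the end.

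### 6.1. A Coverage Gadget

**Lemma 4 (Coverage gadget).** *Given $k\ge2$ and a 3-CNF formula of size $n$, one can construct in time $n^{k^{O(1)}}$ a set $\Gamma$, an integer $2\le d\le k^{O(1)}$, and explicit distributions of random sets $X_1,\dots,X_d\subseteq\Gamma$ such that:*

*(i) $|X_s|\le kd$, and $\mathbb P(w\in X_s)\le d/|\Gamma|$ for all $w$ and $s$;*

*(ii) if the formula is satisfiable, there is a partition $\Gamma_1,\dots,\Gamma_d$ of $\Gamma$ such that $X_s$ always meets $\Gamma_s$;*

*(iii) otherwise, for every $s$ and every $f:\Gamma\to[0,1]$ with average $\bar f$,*

$$
\mathbb E\Big[1-\prod_{w\in X_s}(1-f(w))\Big]\le1-\exp(-d\bar f)+3/k.
$$

### 6.2. Recursive Amplification

Fix $R\ge2$, put $k=m=R^2$, and apply Lemma 4. Set

$$
A=(dm)^R,\qquad \varepsilon=\frac1{2Ad^R},\qquad D=R/\varepsilon.
$$

**Trees.** Let $\mathcal T_0$ be a star with $D$ leaves. The root of $\mathcal T_q$ has one child for each $w\in\Gamma$. Below each child, stack $dm$ layers of copies of $\mathcal T_{q-1}$. The first layer is one copy rooted at that child. Each later layer has a copy rooted at every leaf of the preceding layer. Label the layers $(s,i)\in[d]\times[m]$ in lexicographic order.

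The leaves of the constituent stars are called *sites*. A site of $\mathcal T_q$ has an *address* $(s_1,i_1,\dots,s_q,i_q)$, which lists its layers from outermost to innermost. Addresses increase lexicographically along each root-to-leaf path. Two addresses *clash* if they first differ in an $s$-coordinate. A set of sites is *valid* if no such path contains two of its sites with clashing addresses.

**Demands.** For each address $\tau$, a *$\tau$-demand* is a random set of sites with that address. In $\mathcal T_0$, it is a uniform leaf. For $\tau=(s,i,\tau')$, first draw $X_s$. Independently for each $w\in X_s$, choose a uniform copy in layer $(s,i)$ below $w$, and draw a $\tau'$-demand in it. The demand is the union of these sets.

Let $N_\tau$ be the number of sites with address $\tau$. By Lemma 4(i) and induction, each such site of $\mathcal T_q$ belongs to the demand with probability at most $d^q/N_\tau$.

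Let $\operatorname{cov}_\tau(S)$ be the probability that a $\tau$-demand meets $S$. Let $\operatorname{cov}(S)$ be its average over all addresses.

**Lemma 5 (Amplified gap).** *If the formula is satisfiable, some valid set in $\mathcal T_R$ meets every possible demand. Otherwise, every valid set has $\operatorname{cov}(S)\le6/R$.*

*Proof.* In the satisfiable case, proceed recursively. Below $w\in\Gamma_s$, use the solution for $\mathcal T_{q-1}$ in every copy of layers $(s,1),\dots,(s,m)$, and select nothing else. This set is valid and meets every demand.

Now let $S$ be valid in $\mathcal T_q$. Follow a uniformly random root-to-leaf path, and let $\beta(S)$ be the probability that it meets $S$. For $q\ge1$, let $S_{s,i}$ be the part of $S$ in the layer-$(s,i)$ copy visited by the path, excluding that copy's root. Let $\mathcal E_s$ be the event that the path meets $S$ in some layer $(s,i)$. By validity, these events are disjoint, so $\sum_s\mathbb P(\mathcal E_s)=\beta(S)$.

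For an address $\tau=(s,i,\tau')$, put

$$
f(w)=\mathbb E[\operatorname{cov}_{\tau'}(S_{s,i})\mid\text{the path visits }w].
$$

Then $\operatorname{cov}_\tau(S)=\mathbb E[1-\prod_{w\in X_s}(1-f(w))]$. The average of $d\bar f$ over all addresses is

$$
\mu=\frac1m\sum_{s,i}\mathbb E\operatorname{cov}(S_{s,i}).
$$

*Step 1: $\operatorname{cov}(S)\le\beta(S)$.* This is an equality when $q=0$. For $q\ge1$, induction gives $\mathbb E\operatorname{cov}(S_{s,i})\le\mathbb E\beta(S_{s,i})\le\mathbb P(\mathcal E_s)$. A union bound and Lemma 4(i) then give $\operatorname{cov}(S)\le\mu\le\beta(S)$.

*Step 2: The recurrence.* Suppose the formula is unsatisfiable, and let $v_q$ be the largest coverage of a valid set in $\mathcal T_q$. Reveal the path down to the root of its layer-$(s,i)$ copy.

If the path has already met $S$ in a layer $(s,i')$ with $i'<i$, use $\operatorname{cov}(S_{s,i})\le v_{q-1}$. Otherwise, Step 1 bounds $\operatorname{cov}(S_{s,i})$ by the conditional probability that the first such meeting occurs in layer $(s,i)$. Summing over $i$ gives

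$$
\sum_i\mathbb E\operatorname{cov}(S_{s,i})\le(mv_{q-1}+1)\,\mathbb P(\mathcal E_s).
$$

Thus $\mu\le v_{q-1}+1/m$. Lemma 4(iii) and concavity yield $v_q\le1-\exp(-v_{q-1})+4/R^2$.

The bound $v_q\le6/q$ is trivial for $1\le q\le6$. For $6\le q<R$, use $1-\exp(-x)\le x-x^2/3$ on $[0,1]$ to obtain

$$
v_{q+1}\le\frac6q-\frac{12}{q^2}+\frac4{q^2}\le\frac6{q+1}.\qquad∎
$$

### 6.3. The Booking Instance

*Proof of Theorem 2.* The service slots are the leaves of $\mathcal T_R$, in order. Each site represents the interval of leaves below it.

The booking horizon has one phase for each of the $A$ addresses. Phases are ordered lexicographically by $(-s_1,i_1,\dots,-s_R,i_R)$. Hence, of two sites on one path, the upper site has the later phase exactly when their addresses clash.

For each possible value $X$ of the $\tau$-demand, phase $\tau$ contains $N_\tau$ periods. In each, a customer with option set $X$ arrives with probability $\varepsilon\,\mathbb P(\text{demand}=X)$. Every sale in the phase earns $1/(\varepsilon N_\tau)$. Serving all arrivals of a phase would therefore earn one in expectation.

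*Step 1: Satisfiable formulas.* Take the valid set $S$ from Lemma 5. Assign each potential customer to one of her options in $S$, and offer only that site, if it is free. The total arrival probability assigned to a site is at most $\varepsilon d^R$.

By validity, descendants in $S$ have later phases. A site can thus be blocked only by a sale of itself or of an ancestor. There are at most $A$ such sites, so it is free with probability at least $1-A\varepsilon d^R=1/2$. A singleton offer is accepted with probability at least $1/2$. Hence $V^{\rm on}\ge A/4$.

*Step 2: Unsatisfiable formulas.* Run any policy. Put a site $z$ of address $\tau$ into $S$ if it is free at the start of phase $\tau$ and some leaf of its star is sold during that phase.

The set $S$ is valid. Indeed, suppose that $z\in S$ lies above $z'\in S$ and their addresses clash. The phase of $z'$ comes first, and the sale in its star occupies part of $z$. This contradicts $z\in S$.

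In phase $\tau$, at most $N_\tau/D$ sales are the first in their stars. They earn at most $1/(\varepsilon D)=1/R$. Every other sale uses a site whose membership in $S$ was established before the current period. The current arrival is independent of the past, so the expected number of these sales is at most $\varepsilon N_\tau\,\mathbb E\operatorname{cov}_\tau(S)$. Summing over phases and applying Lemma 5 gives $V^{\rm on}\le7A/R$.

*Step 3: Parameters.* The tree has depth at most $2A=R^{O(R)}$ and degrees at most $|\Gamma|+D$. A demand is generated by $R^{O(R)}$ random choices. The instance can therefore be written down in time $n^{R^{O(R)}}$, where $n$ is the formula size. For constant $R$, this is polynomial and the gap is $R/28$. This proves the NP-hardness claim.

A policy with ratio at most $R/32$ earns at least $8A/R$ in the satisfiable case. Realized revenue never exceeds $A/\varepsilon$. Thus $R^{O(R)}$ simulations of the policy distinguish the two cases with high probability, completing (i).

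For (ii), take $R=\lfloor\log\log n/\log\log\log n\rfloor$. The instance has size $2^{\operatorname{polylog}n}$, so $\log\log L/\log\log\log L=O(R)$. The same simulation applies when $c$ is small enough. ∎

## 7. Conclusion

Allowing customers to choose their dates changes the approximability of revenue management with consecutive stays. Under MNL choice and the complexity assumption of Theorem 2(ii), the best ratio in quasi-polynomial time is $(\log\log L)^{1+o(1)}$. Static policies attain it, and a single room is enough to force it.

Two questions remain open. The first is whether this ratio is attainable in polynomial time for all $L$. Theorem 1(i) gives it when $L\le n^{1/\log\log n}$. The second is whether the dependence on $\omega$ can be removed under general Markov chain choice.

---

# Electronic Companion

## EC.1. Proofs of Results in Section 3

We use the following **bottleneck bound** several times. Fix a plan $y$, and call a slot light if its load is at most $\lambda$. The bookings that contain a light slot contribute load at most $2\lambda$ to any slot $x$. Indeed, if such a booking contains $x$, it contains the nearest light slot weakly to the left of $x$ or the nearest one weakly to the right.

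### Proof of Lemma 1

The congestion bound makes the listing probabilities valid. Since $\phi_o(S)\le a_o$, booking $e$ is sold with probability at most $y_e$.

Fix a used booking $e$ of type $j$ and option $o$. Condition on the past, on the arrival of $j$, and on $e$ being listed and free. Let $q_k$ be the mass of option $k$ divided by $p_j$. An option $k\ne o$ is offered with probability at most $q_k/a_k$, so it is bought with probability at most $q_k$. By the equality in (1), $o$ is bought with probability at least

$$
a_o-\sum_{k\ne o}h_{ko}q_k\ge a_o/2.
$$

Thus $e$ is sold with probability at least $(y_e/2)\,\mathbb P(I_e\text{ is free})$.

If availability is ignored, the sale probabilities form a point of $\mathcal Q$ that dominates $y/2$. This proves the first claim. Under the additional hypothesis, a union bound gives $\mathbb P(I_e\text{ is free})\ge1/2$. ∎

### Proof of Lemma 2

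Delete $e$ from $y^i$ if another original plan covers the left endpoint of $I_e$, or if $\operatorname{cong}_e(\sum_{i'}y^{i'})>8$. Given $y^i$, the first event has probability at most $1/4$. The congestion has conditional mean at most 2, so the second event also has probability at most $1/4$.

Of two intersecting intervals, one contains the left endpoint of the other. The remaining plans therefore cover disjoint sets. ∎

### Proof of Proposition 1

For a used booking $e$, let $\lambda$ be the smallest of $\theta,2\theta,4\theta,\dots$ such that the class of $e$ has load at most $\lambda$ at some slot of $I_e$. Divide each class into subclasses according to $\lambda$. By the bottleneck bound, a subclass has load at most $2\lambda$.

If a subclass with $\lambda>\theta$ covers $x$, its class has load above $\lambda/2$ at $x$. Within one class, the values $\lambda$ of the subclasses covering $x$ therefore sum to at most $\theta$ plus four times the class's load. Over all classes, they sum to at most $5\Lambda$.

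Activate each nonempty subclass independently with probability $\lambda/(20\Lambda)$, and divide its entries by $\lambda$. These random plans satisfy Lemma 2, with $\bar y=y/(20\Lambda)$.

After the deletions of that lemma, a used booking $e$ meets only its own subclass. Earlier bookings containing an endpoint of $I_e$ have scaled mass at most 4. By (iii), those contained in $I_e$ have scaled mass at most 2. Dividing the plan by 16 makes Lemma 1 applicable. The expected revenue is at least $r\cdot y/(20\Lambda\cdot2\cdot16\cdot4)$. ∎

## EC.2. Proofs of Results in Section 4

### Proof of Proposition 3

Run the optimal policy. For a retained booking $e$, let $Y_e$ be its conditional sale probability given the history before period $t_e$. Then $Y\in\mathcal Q$ in every run, and $\mathbb EY\in\mathcal F$. By (4), $\mathbb E[\bar r\cdot Y]\ge V'-U$.

*Step 1: A tail bound.* For an interval $J$, let $m_t\le1$ be the $Y$-mass of period-$t$ bookings meeting $J$. Let $Z(J)$ be the sum of $m_t$ over the periods that begin with $J$ free. The process

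$$
\exp\Big(\sum_{s\le t}m_s\Big)\,\mathbf 1\{J\text{ is free after period }t\}
$$

is a supermartingale starting at one, because $(1-m)\exp(m)\le1$. If $Z(J)>z$, the process exceeds $\exp(z-1)$ at some time. The maximal inequality gives

$$
\mathbb P(Z(J)>z)\le\exp(1-z). \tag{EC.1}
$$

Since $Y_e>0$ requires $I_e$ to be free, we also have $\operatorname{load}_x(Y)=Z(\{x\})$.

*Step 2: Tameness.* Obtain $Y'$ by deleting every group with a spoke $J$ such that $Z(J)>\Delta_0/2$. By (EC.1) and Lemma 3(i), each group is deleted with probability at most $1/H$. The deletion principle gives $\mathbb E[\bar r\cdot Y']\ge V'-2U$.

Let $\mathcal J_t$ consist of the maximal free intervals within blocks at the start of period $t$. The first two conditions of Definition 1 hold.

For the third, take $J\in\mathcal J_t$ containing a mark, and let $x$ be its center. Consider the surviving bookings with $t_e\le t$ that are centered in $J$ on one side of $x$, including $x$ itself. The interval from $x$ to the farthest such center is a spoke of a surviving group. It is free at the start of period $t$, so its $Z$-value counts all these bookings. Each side thus has mass at most $\Delta_0/2$, and $Y'$ is tame.

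*Step 3: Bounded loads.* Assign each booking to the smallest $\lambda\in\{1,2,4,\dots\}$ such that one of its slots has $Y$-load at most $\lambda$. Only finitely many values occur. Let $Y^\lambda$ be the corresponding part of $Y'$.

By the bottleneck bound, $Y^\lambda$ has loads at most $2\lambda$. For $\lambda\ge2$, it covers $x$ only if $\operatorname{load}_x(Y)>\lambda/2$.

For each $\lambda$, form $\lambda$ plans, all from independent runs. Each equals $Y^\lambda/\lambda$ with probability $1/20$ and zero otherwise. By (EC.1), the expected number of plans covering a slot is at most

$$
\frac1{20}\Big(1+\sum_{\lambda=2,4,8,\dots}\lambda\exp(1-\lambda/2)\Big)<\frac14.
$$

Lemma 2 therefore applies with $\bar y=\mathbb EY'/20$. Let $Y^*$ be the resulting sum divided by 32. Lemma 1 gives $Y^*\in\mathcal Q$. The parts cover disjoint slots, so all loads are at most $1/16$. Also, $\mathbb EY^*\ge\mathbb EY'/1280$.

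Finally, intersect the families $\mathcal J_t$ of each part with the maximal intervals that the part covers. The unions of these families show that $Y^*$ is tame. ∎

### Proof of Proposition 4

Fix a realization of $Y^*$ and a block. Put $\mathcal J_0=\{\text{the block}\}$. The mass in the block is below $2^H$, because every booking contains a mark. We build a deterministic decomposition by splitting and deleting.

*Step 1: Find a balanced interval.* Suppose that the current region $E$ carries a restriction of $Y^*$ with mass $\mu$. If $\mu\le4$, stop.

Otherwise, for $J\in\mathcal J_t$, let $w(J,t)$ be the current mass of bookings inside $J$ with $t_e\ge t$. Choose $J_0\in\mathcal J_t$ with $w(J_0,t)>\mu/2$ and $t$ maximal. A single period has mass at most one, so $t<T$.

The members of $\mathcal J_{t+1}$ inside $J_0$ have total $w$-value above $\mu/2-1>\mu/4$. Each has value at most $\mu/2$. Some consecutive run of them therefore has total value in $[\mu/8,\mu/2]$. Let $J'$ be the smallest interval containing this run, intersected with the region's outer interval. Every current booking with $t_e>t$ lies inside $J'$ or is disjoint from it.

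*Step 2: Round to the grids.* Choose pairs of consecutive slot-grid points with

$$
c_1<\min J'\le c_2,\qquad c_3\le\max J'<c_4.
$$

Let $s$ be the first period-grid point above $t$. Delete the groups centered in $(c_1,c_2)\cup(c_3,c_4)$ and those with period in $(t,s)$. This costs at most $3\pi(E)/G$ in reduced revenue.

If $J'$ contains no grid point, all bookings inside it have been deleted. Continue in the same region, whose mass is now at most $7\mu/8$.

Otherwise, use the split with frame $(c_1,c_2,c_3,c_4)$ and period $s$. A remaining booking with $t_e>t$ and $I_e\subseteq J'$ belongs to the inner child. Every other remaining booking belongs to the outer child. Both children carry mass at most $7\mu/8$.

*Step 3: Verify the constraints.* Since $(7/8)^6<1/2$, every branch stops within $K$ rounds. Give each move the part of $Y^*$ that finally survives below it. Then (D1) holds.

The surviving base bookings of a split have $t_e\le t$ and centers in $[c_2,c_3]\subseteq J_0$. Tameness gives (D2).

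The value $\psi_J$ is the mass of disjoint sets $B_\alpha(J)$, taken over certain splits with $J\subseteq J_\alpha^-$. Among these splits, take the one with largest $t$. All the counted bookings have period at most this $t$ and centers in its interval $J_0$. Tameness gives (D3).

By (S1), the regions in any one round have total weight at most $\sum_g\pi_g$ over all blocks. The total loss is therefore at most $3K\cdot HU/G=U$. The sum of the root plans is at most $Y^*$, so it lies in $\mathcal Q$. Thus $W\ge\bar r\cdot Y^*-U$ for every realization, and Proposition 3 completes the proof. ∎

## EC.3. Proofs of Results in Section 5 and of Corollary 1

We begin with two tail bounds. Neither depends on the depth of the decomposition.

**Lemma EC.1 (Path bound).** *Let $0\le w_0\le1$, and let $(u_k,w_k)_{k\ge1}$ be a finite nonnegative adapted sequence. Suppose that $u_k+w_k\le1$ and $\mathbb E[u_k+w_k\mid\text{past}]\le w_{k-1}$. Then $\mathbb E\exp(\frac12\sum_ku_k)\le2$.*

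*Proof.* If $u+w\le1$, then $\exp(u/2)-1\le u/(2-u)\le u/(1+w)$. Hence $\exp(u/2)(1+w)\le1+u+w$. It follows that $(1+w_k)\exp(\frac12\sum_{i\le k}u_i)$ is a supermartingale. ∎

Suppose that $f\le1$ on the plans of all reachable moves at or below some starting point. Follow a sampled path whose direction depends only on the splits seen so far. At each split, let $u_k$ and $w_k$ be the $f$-values of the child left behind and the child entered. Set both to zero after the path ends. Lemma EC.1 gives

$$
\mathbb P(f\text{-exposure}>z)\le2\exp(-z/2). \tag{EC.2}
$$

**Lemma EC.2 (Subtree bound).** *For such an $f$, let $X$ be the total $f$-value of the sampled stops whose paths from the starting point have exposure at most $\rho_0$. Then $\mathbb E\exp(X/(8\rho_0))\le2$.*

*Proof.* Let $X_v(b)$ be the analogous total starting from a region or move $v$, with exposure limit $b\in[-1,\rho_0]$. Put $\gamma(b)=(\rho_0+b)/(4\rho_0^2)$, which lies in $[0,1/(2\rho_0)]$. We prove by upward induction that

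$$
\mathbb E\exp\big(X_v(b)/(8\rho_0)\big)\le1+\gamma(b)f(y^v).
$$

For $b<0$, we have $X_v(b)=0$. Let $b\ge0$. At a stop, use $\exp(x)\le1+2x$ on $[0,1]$. At a region, average over the moves.

At a split whose children have $f$-values $w$ and $w'$, independence gives the bound

$$
(1+\gamma(b-w')w)(1+\gamma(b-w)w')\le1+\gamma(b)(w+w')-\frac{ww'}{2\rho_0^2}+\frac{ww'}{4\rho_0^2}.
$$

This completes the induction. ∎

### Proof of Proposition 5

Part (i) follows from (R3) and Lemma 3(ii).

By (S1), each group follows a single sampled path. The path ends at a stop, or at a split where neither child meets the group. In particular, $\hat y|_g\in\mathcal Q$, so the deletion principle applies.

*Step 1: The cost of (R1).* The path of a group meets at most $K$ splits. Condition on reaching one of them. By (D2), inequality (EC.2), and Lemma EC.2, each of its two tests flags the group's stop with probability at most $2\exp(-\rho_0/2)$.

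The group is therefore deleted with probability at most $4K\exp(-\rho_0/2)\le1/H$. Thus (R1) costs at most $U$. After (R1), every sampled base has mass at most $\Delta_1$.

*Step 2: The cost of (R2).* Fix an interval $J$. Its path starts at the root and enters the inner child of a sampled split $\alpha$ exactly when $J\subseteq J_\alpha^-$. Let $\alpha_1,\alpha_2,\dots$ be the splits where it does so.

Every booking counted in $Z'(J)$ lies in some $B_{\alpha_k}(J)$. To see this, take a sampled split $\alpha$ off the path with $J\subseteq J_\alpha^-$. By (S4), where the route to $\alpha$ leaves the path, it goes outward and the path goes inward. By (S2), $B_\alpha(J)$ lies in the base at that point.

Consequently, $Z'(J)\le\sum_kX_k$, where $X_k=\min\{\Delta_1,\hat y(B_{\alpha_k}(J))\}$. Given the path, these variables depend on distinct outer subtrees and are independent. Their conditional means are at most $\Delta_0u_k$, where $u_k=y^{\alpha_k}(B_{\alpha_k}(J))/\Delta_0$. Hence

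$$
\mathbb E\big[\exp(X_k/(4\Delta_1))\mid\text{path}\big]\le1+\frac{\Delta_0u_k}{2\Delta_1}\le\exp(u_k/2).
$$

Apply Lemma EC.1 along the path, with $u=0$ at outward steps and $w=\psi_J/\Delta_0$ at the child entered. Its hypotheses hold by (D3). We obtain $\mathbb E\exp(Z'(J)/(4\Delta_1))\le2$, and so $\mathbb P(Z'(J)>\Delta_2)\le1/H^2$. Each group has at most $H$ spokes, so (R2) costs at most $U$.

*Step 3: The cost of (R3).* Associate with each group the three load functions at its anchors. Under Markov chain choice, add the congestion functions of its at most $\omega$ bookings. Under MNL, add instead the mass of its type $j$ divided by $p_j$.

In the MNL case, this last function agrees with $\operatorname{cong}_e$, for every $e$ in the group, on each plan left behind by the group's path. Indeed, those plans contain no booking of $o(e)$, and $h_{ko}=a_o$ for $k\ne o$.

All these functions are at most one on $\mathcal F$. Call the group *good* if each has exposure at most $\rho$ along its path. By (EC.2), a group fails to be good with probability at most $1/H$. Good groups therefore carry expected reduced revenue at least $W-U$.

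Condition on the path of a good group, including its stop. The conditional mean of $\hat y$ is the sum of the stop's plan, the plans left behind, and the root plans of the other blocks. These contribute at most $1$, $\rho$, and $1$, respectively, to each of the four quantities tested for a booking in (R3). By Markov's inequality, each test fails with probability at most $1/8$.

Thus (R3) alone retains expected reduced revenue at least $(W-U)/2$. Subtracting $2U$ for Steps 1 and 2 proves (iii).

*Step 4: Earlier mass inside a booking.* Fix a surviving booking $e$. Let $\alpha_1,\dots,\alpha_m$ be the splits at which its path goes inward. By (S2) and (S3), each earlier surviving booking centered in $I_e$ belongs to the stop of $e$ or to some $B_{\alpha_i}$. The stop has mass at most 4.

Consider the base bookings centered in $[x_e,z]$, where $z$ is the right endpoint of $I_e$. Let $k$ be the first index with $z\notin J_{\alpha_k}^-$, or $k=m+1$ if there is none.

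- **Indices $i<k$.** Here $[x_e,z]\subseteq J_{\alpha_i}^-$. Let $x'$ be the farthest surviving center in $[x_e,z]$ from these bases. Then $[x_e,x']$ is a spoke of a surviving group, and $Z'([x_e,x'])$ counts all these bookings. Their mass is at most $\Delta_2$.

- **Index $i=k$.** This base has mass at most $\Delta_1$.

- **Indices $i>k$.** The frame of $\alpha_k$ satisfies $c_3<z<c_4$. A region with these right frame points has no grid point between them. Every later frame on the path contains $z$ in its outer interval, so it has the same $c_3$ and $c_4$. The later bases have centers at most $c_3$, and $[x_e,c_3]\subseteq J_{\alpha_i}^-$. The spoke argument again gives mass at most $\Delta_2$.

The left side is symmetric. The total is at most $4+2(\Delta_1+2\Delta_2)$, which proves (ii). ∎

### Proof of Corollary 1

The proof of Theorem 1 does not use optimality of the benchmark policy. It also remains valid if some bookings are forbidden to our policy, provided that the benchmark is credited only for the permitted bookings. One simply removes the forbidden bookings from the retained set in Section 4.1.

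Cap all pooled capacities at $T$, and discard options that meet a slot of capacity zero. Give an option *rank* $k$ if the smallest capacity on its interval lies in $[2^k,2^{k+1})$. By the bottleneck bound, any feasible set of sales has at most $2^{k+2}$ rank-$k$ stays in any slot of a product.

Kierstead and Trotter (1981) give an online algorithm that colors intervals with at most $3w-2$ colors when no point lies in more than $w$ of them. Intersecting intervals receive different colors. The optimal pooled policy can thus be run in an auxiliary system with $12\cdot2^k$ copies for each product and rank $k$. Permute these copies uniformly at random at the outset.

Permit only the bookings of rank-$k$ options on the first $\lceil2^{k-1}\rceil$ copies of rank $k$. They carry at least $1/24$ of the optimal pooled revenue in expectation. Apply Theorem 1 to these bookings.

A slot with capacity in $[2^k,2^{k+1})$ is used only by options of rank at most $k$. These ranks have $\sum_{i=0}^k\lceil2^{i-1}\rceil=2^k$ permitted copies in total. The resulting policy therefore respects the pooled capacities. ∎
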